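# Persistence of MA(1) sequences with arbitrary innovations: exact formulas and real spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada and Raschel computed the persistence probabilities $p_n$ of an MA(1) sequence with Laplace innovations in terms of $q$-exponential and $q$-trigonometric functions. They asked about shifted Laplace laws and about unequal tails. We solve both cases simultaneously, for every coupling parameter $\theta$. The solution comes from a formula, valid for every innovation law, that writes the generating function as a ratio of two entire functions. We prove that the denominator always has only real zeros. For $\theta<0$ these zeros $z_k$ are simple and alternate in sign, and $p_n=\sum_k w_kz_k^{-n}$ exactly, with positive weights. For $\theta>0$ we obtain a Pólya frequency factorization. Sharp distribution-free bounds for symmetric innovations follow.

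## 1. The problem and previous results

Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$, and let $\theta\in\mathbb R$. Put $p_0=1$ and
$$p_n=\mathbb P(X_{i+1}>\theta X_i,\ 1\le i\le n),\qquad A(z)=1+\sum_{n\ge0}p_nz^{n+1}.$$
We use the notation
$$[n]_q=1+q+\dots+q^{n-1},\quad [n]_q!=\prod_{k=1}^n[k]_q,\quad (x;q)_n=\prod_{k=0}^{n-1}(1-xq^k),\quad e_q(z)=\sum_{n\ge0}\frac{z^n}{[n]_q!}.$$

Aurzada and Raschel [1, Theorems 1 and 2] treated the density $\xi e^x1_{x<0}+(1-\xi)e^{-x}1_{x>0}$. Their result is
$$A(z)=\frac{e_\theta((1-\xi)z)}{e_\theta(-\xi z)}\quad(\theta>0),\qquad A(z)=\frac{1+\delta^{-1}\tan_{-\theta}(\varrho z)}{1-\delta\tan_{-\theta}(\varrho z)}\quad(\theta<0).\tag{1}$$
Here $\varrho=\sqrt{\xi(1-\xi)}$, $\delta=\sqrt{(1-\xi)/\xi}$, and $\tan_q$ is the $q$-tangent built from $e_q$. They proposed shifted Laplace laws and bi-exponential laws with different tails as further problems.

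The other results known to us are the following.

* Majumdar and Dhar [2] solved the symmetric uniform case, the case $\theta=1$ for continuous laws, and the case $\theta=-1$ for symmetric continuous laws. In the last case they found
$$p_n=2\sum_{k\in\mathbb Z}(\pi/2+2\pi k)^{-n-2}.\tag{2}$$
* Aurzada and Raschel [3] solved all uniform laws and proved duality relations for continuous laws.
* Aurzada and Worf [4] obtained sharp asymptotics and the conditioned process for the laws in (1). They treat uniform laws in [5].
* For general continuous laws, Aurzada, Mukherjee and Zeitouni [6] proved that $\lambda=\lim p_n^{1/n}$ exists. When positive, it is the leading eigenvalue of an integral operator. For Gaussian laws, $\lambda$ is expanded perturbatively in [7].

To our knowledge, the explicit formulas of Theorem 2 and the results for general laws stated below are new.

## 2. Results

Let $\check\mu$ be the law of $-X_1$. As in [1], time reversal gives
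$$p_n(\theta,\mu)=p_n(1/\theta,\mu)\quad(\theta<0),\qquad p_n(\theta,\mu)=p_n(1/\theta,\check\mu)\quad(\theta>0).$$
The case $\theta=0$ is trivial. For $\theta=1$ and atomless $\mu$, one has $p_n=1/(n+1)!$. Unless stated otherwise, we therefore assume
$$-1\le\theta<1,\qquad\theta\ne0,\qquad q:=|\theta|.$$

### A formula for every law

For $x\in[-\infty,\infty]$, let $\int_0^x$ mean $\int_{(0,x]}$ if $x\ge0$ and $-\int_{(x,0]}$ if $x<0$. For bounded measurable $h$ define
$$(Vh)(x)=\int_0^xh(\theta y)\,\mu(dy),$$
and put
$$u_z=\sum_{n\ge0}(-z)^nV^n1,\qquad D(z)=u_z(+\infty),\qquad N(z)=u_z(-\infty).$$

**Theorem 1.** *For every law $\mu$, atoms allowed, $N$ and $D$ are entire and*
$$A(z)=N(z)/D(z)\qquad(|z|<1).$$

For atomless $\mu$, replacing $\mu$ by $\check\mu$ replaces $u_z(x)$ by $u_{-z}(-x)$. This recovers the duality $A_{\check\mu}(z)=1/A_\mu(-z)$ of [3].

### The shifted Laplace law with two rates

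Let $a,b>0$, $\xi\in[0,1]$, $m\in\mathbb R$, and consider the density
$$f(x)=\xi b\,e^{b(x-m)}1_{x<m}+(1-\xi)a\,e^{-a(x-m)}1_{x>m}.\tag{3}$$
Reflection maps $(\xi,a,b,m)$ to $(1-\xi,b,a,-m)$, so by the duality we may assume $m\ge0$. Put
$$r_+=a,\qquad r_-=b,\qquad\kappa_+=(1-\xi)e^{am},\qquad\kappa_-=\xi e^{-bm}.$$
For a sign $\sigma=\pm1$, let $\sigma_i=\sigma\,(\operatorname{sgn}\theta)^{i-1}$ and
$$s_k^\sigma=\sum_{i=1}^kr_{\sigma_i}q^{i-k},\qquad c_k^\sigma=\prod_{i=1}^k\frac{\sigma_i\,\kappa_{\sigma_i}r_{\sigma_i}}{s_i^\sigma}\qquad(s_0^\sigma=0,\ c_0^\sigma=1).$$

**Theorem 2.** *Let $\mu$ have density (3) with $m\ge0$. The following identities hold near $z=0$.*

**(a)** *Let $0<|\theta|<1$. Put $\phi(t)=(e^{mt}-1)/t$, with $\phi(0)=m$, and $t^\sigma_{jk}=b\theta[j]_\theta-s_k^\sigma/q$. Then $A=F_-/F_+$, where*
$$F_\sigma(z)=\sum_{j,k\ge0}\frac{\kappa_-^j\,c_k^\sigma\,(-z)^{j+k}}{[j]_\theta!}\Big(1-z\,1_{\{\sigma_{k+1}=+1\}}\big[\kappa_-b\,\phi(t^\sigma_{jk}+b)-\kappa_+a\,\phi(t^\sigma_{jk}-a)\big]\Big).$$
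*More precisely, $F_+=e_\theta(-\kappa_-z)D$ and $F_-=e_\theta(-\kappa_-z)N$.*

**(b)** *Let $m=0$. If $\theta>0$, then $A$ does not depend on $a,b$ and is given by (1). If $-1<\theta<0$, then*
$$A(z)=\frac{J_{\eta_-}(x_-)+\xi z\,J_{q^2\eta_-}(q^2x_-)}{J_{\eta_+}(x_+)-(1-\xi)z\,J_{q^2\eta_+}(q^2x_+)},\qquad J_\eta(x)=\sum_{j\ge0}\frac{q^{2j(j-1)}(-x)^j}{(q^2;q^2)_j(\eta;q^2)_j},$$
*where*
$$\eta_\pm=q\,\frac{r_\mp+qr_\pm}{r_\pm+qr_\mp},\qquad x_\pm=\frac{q(1-q^2)^2\xi(1-\xi)ab}{(r_\pm+qr_\mp)^2}\,z^2.$$

**(c)** *Let $\theta=-1$. Put $\ell_+=1-\xi$, $\ell_-=\xi e^{-2bm}$, $\gamma_\pm=r_\pm/(a+b)$, $y=\ell_+\ell_-\gamma_+\gamma_-z^2$ and $\omega=\sqrt{1-4\kappa_-^2z^2}$. Let*
$$U_\pm=e^{\pm bm/2}\Big(\cosh\frac{bm\omega}2\mp\frac{1+2\kappa_-z}{\omega}\sinh\frac{bm\omega}2\Big).$$
*Then*
$$A(z)=\frac{U_-\,{}_0F_1(;\gamma_-;-y)+\ell_-z\,U_+\,{}_0F_1(;\gamma_-+1;-y)}{U_+\,{}_0F_1(;\gamma_+;-y)-\ell_+z\,U_-\,{}_0F_1(;\gamma_++1;-y)}.$$

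Up to normalization, $J_\eta$ is Jackson's second $q$-Bessel function in base $q^2$. The $q$-trigonometric functions of [1] are the special case $a=b$, where $\eta_\pm=q$.

Theorem 2 also gives persistence above any level $c$. Indeed, the condition $X_{i+1}-\theta X_i>c$ amounts to shifting the innovations by $-c/(1-\theta)$.

### The spectrum for every law

**Theorem 3.** *Let $-1\le\theta<0$, and let $\mu$ be any law with $\mu((0,\infty))>0$. Then $N$ and $D$ have no common zero. The zeros of $D$ are real and simple, and they form a nonempty finite or infinite sequence with*
$$0<z_1<-z_2<z_3<-z_4<\cdots.$$
*For every $n\ge1$,*
$$p_n=\sum_kw_kz_k^{-n},\qquad w_k=-\frac{N(z_k)}{z_k^2D'(z_k)}>0,\qquad\sum_kw_k\le1.\tag{4}$$

Thus (2) extends to every law and, by time reversal, to every $\theta<0$. In particular $|p_n-w_1z_1^{-n}|\le|z_2|^{-n}$, with zero error if $z_1$ is the only zero. The kernel $1_{\{y>\theta x\}}$ is not symmetric unless $\theta=-1$, so (4) does not come from the spectral theorem.

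For $0<\theta<1$, call $x>0$ a *gap* if
$$\mu((0,x])>0,\qquad\mu((x,x/\theta))=0,\qquad\mu([x/\theta,\infty))>0.$$
There is no gap if the support of $\mu$ is an interval, as it is for (3).

**Theorem 4.** *Let $0<\theta<1$, and let $\mu$ be any law. There are $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_k\ge0$ such that*
$$D(z)=\prod_k(1-\alpha_kz),\qquad N(z)=\prod_k(1+\beta_kz),$$
*with $\sum_k\alpha_k=\mu((0,\infty))$ and $\sum_k\beta_k=\mu((-\infty,0])$.*

*If $\mu((0,\infty))>0$, then $p_n\sim c\,n^{d-1}\alpha_1^n$, where $c>0$ and $d$ is the multiplicity of $\alpha_1$. If in addition there is no gap, then $d=1$ and $c=-N(z_1)/(z_1^2D'(z_1))$, where $z_1=1/\alpha_1$.*

By [8], this factorization shows that $(1,p_0,p_1,\dots)$ is a Pólya frequency sequence: its Toeplitz matrix is totally nonnegative. The gap condition cannot be dropped. For $\theta=\frac12$ and $\mu$ uniform on $\{1,3\}$, one has $p_n=(n+2)2^{-n-1}$.

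### Sharp distribution-free bounds

Let $E_n$ be Euler's zigzag numbers, defined by $\sec z+\tan z=\sum_nE_nz^n/n!$.

**Corollary 5.** *For every symmetric atomless law and every $n$,*
$$2^{-n}\le p_n\le\frac{E_{n+1}}{(n+1)!}\quad\text{for all }\theta\le0,\qquad\frac1{(n+1)!}\le p_n\le2^{-n}\quad\text{for all }\theta\ge0.$$
*These bounds are attained at $\theta=-1,0,1$.*

**Methods and credit.** Conditioning on the first innovation and solving the resulting nonlocal equation goes back to [2]. The exponential series in Section 4 is a standard device for pantograph equations. The determinant induction and the counting of sign changes in Section 5 are classical methods of total positivity [9]. Section 6 uses a theorem of Chudnovsky and Seymour [10].

## 3. Proof of Theorem 1

Let $I(x)=(0,x]$ for $x\ge0$ and $I(x)=(x,0]$ for $x<0$. Note that $I(0)$ is empty. Iterating the definition of $V$ gives
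$$V^nh(x)=\int(-1)^{\#\{i:\,y_i\le0\}}\,h(\theta y_n)\,1\{y_1\in I(x),\ y_{i+1}\in I(\theta y_i)\text{ for }i<n\}\,\mu^{\otimes n}(dy).\tag{5}$$

On the domain of integration, $|y_{i+2}|<|y_i|$. This is clear if $q<1$. If $\theta=-1$, one of $y_i,y_{i+1}$ is positive, and the step after a positive term strictly decreases the modulus.

The probability that $k$ i.i.d. variables are strictly decreasing is at most $1/k!$. Applying this to the odd and the even indices gives, in the supremum norm,
$$\|V^n\|\le\frac1{\lceil n/2\rceil!\,\lfloor n/2\rfloor!}\le\frac{2^n}{n!}.\tag{6}$$
Hence $1+zV$ is invertible for every $z$, we have $u_z=(1+zV)^{-1}1$, and $N,D$ are entire.

For $|z|<1$ put
$$H(x)=1+\sum_{n\ge1}z^n\,\mathbb P(X_1>x,\ X_{i+1}>\theta X_i\text{ for }i<n).$$
Conditioning on $X_1$ gives $H(x)=1+z\int_{(x,\infty)}H(\theta y)\mu(dy)$. Subtracting the value at $0$ gives $H=H(0)-zVH$, so $H=H(0)u_z$. Since $H(+\infty)=1$ and $H(-\infty)=A(z)$, the theorem follows. ∎

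We record two consequences of (5) and (6).

**Scaling.** The definitions make sense for any finite measure, and $D_{c\mu}(z)=D_\mu(cz)$ for $c>0$.

**Approximation.** There are laws $\mu_M=\frac1M\sum_{i\le M}\delta_{x_i}$ such that $D_{\mu_M}\to D_\mu$ and $N_{\mu_M}\to N_\mu$ locally uniformly.

To see this, take the empirical measures of an i.i.d. sample from $\mu$. By (5), each Taylor coefficient is the integral of a fixed bounded function against a product measure. It converges almost surely by the strong law for U-statistics, the diagonal terms being $O(1/M)$. The bound (6), which is uniform in $M$, then gives locally uniform convergence.

## 4. Proof of Theorem 2

Let $V_0$ be the operator $V$ for the finite measure with density $f_0(y)=\kappa_\pm r_\pm e^{-r_\pm|y|}$ on $\pm y>0$. For bounded $h$ and $k\ge1$, we claim that
$$(V_0^kh)(\sigma\infty)=c_k^\sigma\int_0^\infty h(\sigma_{k+1}qt)\,s_k^\sigma e^{-s_k^\sigma t}\,dt.\tag{7}$$
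For $k=1$ this is the definition. For the induction step, apply (7) to $V_0h$ and insert
$$(V_0h)(\sigma_{k+1}qt)=\sigma_{k+1}\kappa_{\sigma_{k+1}}r_{\sigma_{k+1}}\int_0^{qt}h(\sigma_{k+2}q\tau)\,e^{-r_{\sigma_{k+1}}\tau}\,d\tau.$$
Integrating first over $t>\tau/q$ produces the factor $e^{-s_k^\sigma\tau/q}$. Since $s_{k+1}^\sigma=r_{\sigma_{k+1}}+s_k^\sigma/q$, this proves (7).

In particular $V_0^k1(\sigma\infty)=c_k^\sigma$. If $G(x)=\int_0^xg(y)\,dy$ with $g$ bounded and vanishing outside $(0,m)$, the same interchange of integrals gives, for all $k\ge0$,
$$(V_0^kG)(\sigma\infty)=1_{\{\sigma_{k+1}=+1\}}\,c_k^\sigma\int_0^mg(y)e^{-s_k^\sigma y/q}\,dy.\tag{8}$$

**(a)** For $j\ge1$ we have $1-q\le[j]_\theta\le(1-q)^{-1}$. So for $|z|<1-q$ the series
$$v(x)=\sum_{j\ge0}\frac{(-\kappa_-z)^j}{[j]_\theta!}\,e^{b[j]_\theta x}$$
and its derivative converge locally uniformly in $x$. From $[j]_\theta=1+\theta[j-1]_\theta$ we get
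$$v'(x)=-z\kappa_-be^{bx}v(\theta x),\qquad v(0)=e_\theta(-\kappa_-z).$$

The interval $[-m,m]$ is mapped into itself by $x\mapsto\theta x$, and $f(x)=\kappa_-be^{bx}$ almost everywhere on it. Hence $v=v(0)-zVv$ on this interval. Iterating shows that $v$ agrees there with $U:=v(0)u_z$.

Next,
$$f(y)-f_0(y)=(\kappa_-be^{by}-\kappa_+ae^{-ay})\,1_{(0,m)}(y)\quad\text{a.e.}$$
The equation $U=v(0)-zVU$ can therefore be written, on all of $[-\infty,\infty]$, as
$$(1+zV_0)U=v(0)-zG,\qquad G(x)=\int_0^x(f-f_0)(y)\,v(\theta y)\,dy.$$
Thus $U=\sum_k(-zV_0)^k(v(0)-zG)$. Evaluate this at $\sigma\infty$ using (8), insert the series for $v$, and use $\int_0^me^{ty}dy=\phi(t)$. All sums converge absolutely, and the result is $U(\sigma\infty)=F_\sigma(z)$. Theorem 1 completes the proof of (a).

**(b)** Here $V=V_0$, so $u_z(\sigma\infty)=\sum_kc_k^\sigma(-z)^k$.

If $\theta>0$, then $s_k^\sigma=r_\sigma[k]_{1/\theta}$. Hence $N=e_{1/\theta}(\xi z)$ and $D=e_{1/\theta}(-(1-\xi)z)$. The identity $e_{1/\theta}(z)e_\theta(-z)=1$ gives (1).

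If $-1<\theta<0$, put $L=(r_\sigma+qr_{-\sigma})/(1-q^2)$, so that $L(1-\eta_\sigma)=r_\sigma$. Summing geometric series gives
$$q^{2j-1}s_{2j}^\sigma=L(1-q^{2j}),\qquad q^{2j}s_{2j+1}^\sigma=L(1-\eta_\sigma q^{2j}).$$
With $B=\xi(1-\xi)ab/L^2$, it follows that
$$c_{2j}^\sigma=\frac{(-B)^jq^{j(2j-1)}}{(q^2;q^2)_j(\eta_\sigma;q^2)_j},\qquad c_{2j+1}^\sigma=\frac{\sigma\kappa_\sigma(-B)^jq^{j(2j+1)}}{(q^2;q^2)_j(q^2\eta_\sigma;q^2)_j}.$$
Since $x_\sigma=qBz^2$, this is the stated formula.

**(c)** For $0\le x\le m$, the vector $Y(x)=(e^{-bx/2}u_z(x),\,e^{bx/2}u_z(-x))^{\mathsf T}$ satisfies
$$Y'=\frac b2\begin{pmatrix}-1&-2\kappa_-z\\2\kappa_-z&1\end{pmatrix}Y,\qquad Y(0)=\begin{pmatrix}1\\1\end{pmatrix}.$$
The displayed matrix has square $\omega^2$ times the identity. Exponentiating gives $u_z(\pm m)=U_\pm$.

For $t>0$ we have $f(\pm(m+t))=\ell_\pm r_\pm e^{-r_\pm t}$. For the rest of this proof, form $V_0$ and $c_k^\sigma$ with $\ell_\pm$ in place of $\kappa_\pm$. The function $\tilde u(\pm t)=u_z(\pm(m+t))$ solves $(1+zV_0)\tilde u=h$, where $h(\pm t)=U_\pm$. By (7),
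$$u_z(\sigma\infty)=\sum_k(-z)^kc_k^\sigma\,U_{\sigma_{k+1}}.$$
Now $s^\sigma_{2j}=(a+b)j$ and $s^\sigma_{2j+1}=(a+b)(j+\gamma_\sigma)$. So the even terms sum to $U_\sigma\,{}_0F_1(;\gamma_\sigma;-y)$, and the odd terms sum to $-\sigma\ell_\sigma z\,U_{-\sigma}\,{}_0F_1(;\gamma_\sigma+1;-y)$. ∎

## 5. Proof of Theorem 3

Throughout this section $\theta=-q\in[-1,0)$. The three lemmas hold for every law $\mu$.

**Lemma 6.** *There is a probability measure $\nu$ on $[-1,1]$ with $p_n=\int t^n\nu(dt)$ for all $n\ge0$.*

*Proof.* For $c>0$ define $f_0^c=1$ and $f_{j+1}^c(x)=\int_{(-cx,\infty)}f_j^c\,d\mu$. The inequality $X_{k+1}>-qX_k$ is the same as $X_k>-X_{k+1}/q$. Conditioning on $X_{i+1}$ therefore gives
$$p_{i+j}=\int f_i^{1/q}f_j^{q}\,d\mu.$$

Assume first that $\mu$ charges every open interval. Let $\Delta_n^c(x_0,\dots,x_n)=\det(f_j^c(x_k))_{j,k=0}^n$. We claim that for $x_0<\dots<x_n$ this determinant is nonzero, with a sign $\epsilon_n$ that depends only on $n$ and not on $c$.

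We have $\Delta^c_0=1$. For $n\ge1$, the row $j=0$ consists of ones. Take differences of consecutive columns, expand along that row, and use multilinearity. This gives
$$\Delta_n^c(x_0,\dots,x_n)=\int\Delta_{n-1}^c(y_0,\dots,y_{n-1})\prod_{k=0}^{n-1}1_{\{-cx_{k+1}<y_k\le-cx_k\}}\,\mu(dy_k).$$
The domain has positive measure, and $y_0>\dots>y_{n-1}$ on it. The claim follows by induction, with $\epsilon_n=(-1)^{n(n-1)/2}\epsilon_{n-1}$.

Andréief's identity, the integral form of the Cauchy–Binet formula, now gives
$$\det(p_{i+j})_{i,j=0}^n=\int_{x_0<\dots<x_n}\Delta_n^{1/q}\,\Delta_n^q\,d\mu^{\otimes(n+1)}>0.$$
So all the Hankel matrices $(p_{i+j})_{i,j=0}^n$ are positive definite.

For general $\mu$, mix $\mu$ with a Gaussian law of weight $\varepsilon$ and let $\varepsilon\to0$. The mixtures converge in total variation, so the Hankel matrices of $\mu$ are positive semidefinite. By Hamburger's theorem, $(p_n)$ is the moment sequence of a measure $\nu$ on $\mathbb R$. Since $p_0=1$ and $p_{2n}\le1$, this is a probability measure on $[-1,1]$. ∎

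By Theorem 1 and analytic continuation,
$$\frac{N(z)}{D(z)}=1+\int\frac{z}{1-tz}\,\nu(dt)\qquad(z\notin\mathbb R).\tag{9}$$

**Lemma 7.** *For real $z$, $\ N(z)D(-z)+N(-z)D(z)\ge2$.*

*Proof.* Put $\mathbf u(x)=(u_z(x),\pm u_{-z}(x))$, with the plus sign for $x\ge0$ and the minus sign for $x<0$. Let $\mathbf e_\pm=(1,\pm1)$. Because $\theta<0$, for $y<0\le x$ we have
$$\mathbf u(x)=\mathbf e_+-z\int_{(0,x]}\mathbf u(\theta s)\,\mu(ds),\qquad\mathbf u(y)=\mathbf e_-+z\int_{(y,0]}\mathbf u(\theta t)\,\mu(dt).\tag{10}$$
Let $[\cdot,\cdot]$ be the alternating bilinear form with $[\mathbf e_+,\mathbf e_-]=1$, and put $W(x,y)=[\mathbf u(x),\mathbf u(y)]$. Then
$$2W(+\infty,-\infty)=N(z)D(-z)+N(-z)D(z).$$

For $t\le0<s$, apply (10) at $\theta t$ and at $\theta s$. Since the form is alternating,
$$[\mathbf e_+,\mathbf u(\theta t)]=-z\int_{(0,\theta t]}W(\theta t,\theta s')\,\mu(ds'),\qquad[\mathbf u(\theta s),\mathbf e_-]=z\int_{(\theta s,0]}W(\theta t',\theta s)\,\mu(dt').$$

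Call a pair $(x,y)$ with $y<0\le x$ *admissible* if $\theta y\le x$ and $\theta x\ge y$. The pair $(+\infty,-\infty)$ is admissible. For an admissible pair, expand $W(x,y)$ using (10) and substitute the last two identities. Admissibility ensures that their ranges of integration lie in $(0,x]$ and $(y,0]$ respectively. We obtain
$$W(x,y)=1+z^2\iint_{(0,x]\times(y,0]}\big(1-1_{\{s\le\theta t\}}-1_{\{t>\theta s\}}\big)\,W(\theta t,\theta s)\,\mu(ds)\mu(dt).$$

The two events in the bracket are disjoint, since together they would give $s\le\theta t<\theta^2s\le s$. So the bracket is the indicator of $\{s>\theta t,\ t\le\theta s\}$. On this set, the pair $(\theta t,\theta s)$ is again admissible.

Induction on the Taylor coefficients now shows that, for every admissible pair, the entire function $z\mapsto W(x,y)$ is even, with nonnegative coefficients and constant term $1$. It is therefore at least $1$ for real $z$. ∎

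**Lemma 8.** *All zeros of $D$ are real.*

*Proof.* By the approximation in Section 3 and Hurwitz's theorem, we may assume that $\mu$ has finite support $x_1<\dots<x_M$. By (9), a nonreal zero $z$ of $D$ is also a zero of $N$.

Suppose then that $D(z)=N(z)=0$. The function $u_z$ is a step function that vanishes near $\pm\infty$. It jumps only at the points $x_j$, where the jump is $-z\mu(\{x_j\})u_z(\theta x_j)$.

Put $h_k=\operatorname{Re}(z^ku_z)$. Then $h_0(0)=1$, and the jump of $h_k$ at $x_j$ is $-\mu(\{x_j\})h_{k+1}(\theta x_j)$. Suppose $h_k\not\equiv0$ has $s$ sign changes, zeros being ignored. Since $h_k$ starts and ends at $0$, its sequence of jumps has at least $s+1$ sign changes. The points $\theta x_j$ are monotone in $j$, so $h_{k+1}$ has at least $s+1$ sign changes.

Hence $h_k$ has at least $k$ sign changes for every $k$. This is impossible for step functions with at most $M$ jumps. ∎

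**Proof of (4).** By Lemma 8 the zeros of $D$ are real, and by Lemma 7 none of them is a zero of $N$. They are therefore exactly the poles of $N/D$, with the same multiplicities. There is at least one, because $p_n\ge\mu((0,\infty))^{n+1}$ shows that $A$ is not entire.

By (9), the Stieltjes transform $\int(\zeta-t)^{-1}\nu(dt)$ equals $(N/D)(1/\zeta)-1$. It thus extends meromorphically to $\mathbb C\setminus\{0\}$ and is real on the real axis away from its poles. By Stieltjes inversion, the restriction of $\nu$ to $\mathbb R\setminus\{0\}$ is carried by the poles $1/z_k$. Each pole is simple, with residue $w_k=\nu(\{1/z_k\})>0$.

The residue of (9) at $z_k$ is $N(z_k)/D'(z_k)=-w_kz_k^2$. A possible atom of $\nu$ at $0$ does not contribute to $p_n$ for $n\ge1$. This proves (4) and the simplicity of the zeros.

**Proof of the alternation.** Write $D=C-S$ with $C$ even and $S$ odd. For $x=+\infty$, the points $y_1,y_2,\dots$ in (5) lie alternately in $(0,\infty)$ and $(-\infty,0]$. So for $t>0$ the finite measure
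$$t\,\mu|_{(0,\infty)}+t^{-1}\mu|_{(-\infty,0]}$$
has denominator $C-tS$. By Lemma 8, scaling, and the substitution $z\mapsto-z$, the function $C-tS$ has only real zeros for every real $t\ne0$.

Thus $C$ and $S$ have no common nonreal zero. A common real zero would give $D(z)=D(-z)=0$, which Lemma 7 excludes.

In the upper half-plane, $T=S/C$ omits all nonzero real values. By the open mapping theorem it omits $0$ and $\infty$ as well. Since $T(0)=0$ and $T'(0)=\mu((0,\infty))>0$, the function $T$ maps the upper half-plane into itself. Consequently, on the real line it has only simple poles and is strictly increasing between them.

We may therefore write $T=\tan\Phi$ on $\mathbb R$, with $\Phi$ continuous, odd and strictly increasing. The zeros of $D$ are the solutions of $T=1$, that is, of $\Phi(z)\in\frac\pi4+\pi\mathbb Z$. In order of increasing modulus they correspond to the values $\frac\pi4,-\frac{3\pi}4,\frac{5\pi}4,\dots$. Hence $0<z_1<-z_2<z_3<\cdots$. ∎

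## 6. Proof of Theorem 4

We use two known results.

* **Chudnovsky–Seymour [10].** If a finite graph has no induced $K_{1,3}$, then its independence polynomial $\sum_{I\text{ independent}}x^{|I|}$ has only real zeros.
* **Laguerre–Pólya** (see [9, Chapter 7]). Suppose that polynomials with only positive zeros and value $1$ at $0$ converge locally uniformly. Then the limit is $e^{-\gamma z}\prod_k(1-\alpha_kz)$, with $\gamma\ge0$, $\alpha_k\ge0$ and $\sum_k\alpha_k<\infty$.

**The factorization.** On $(0,\infty)$, write $x\prec y$ if $x\le\theta y$. This is a strict partial order. By (5),
$$D(z)=\sum_nd_n(-z)^n,\qquad d_n=\mathbb P(X_1,\dots,X_n>0,\ X_1\succ\dots\succ X_n).$$

Take first a law $\frac1M\sum_{i\le M}\delta_{x_i}$. Form the graph on $\{i:x_i>0\}$ in which distinct $i,j$ are adjacent when neither $x_i\prec x_j$ nor $x_j\prec x_i$. Its independent sets correspond to chains, so $D(z)$ is its independence polynomial evaluated at $-z/M$.

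This graph has no induced $K_{1,3}$. Indeed, let $x\prec x'\prec x''$. Any $y\le x'$ satisfies $y\prec x''$, and any $y\ge x'$ satisfies $x\prec y$. So $D$ has only real zeros. They are positive because the coefficients alternate in sign.

By approximation, for general $\mu$ we get $D(z)=e^{-\gamma z}\prod_k(1-\alpha_kz)$. In particular $n!\,d_n\ge\gamma^n$.

We show that $\gamma=0$. The number $n!\,d_n$ is the probability that $X_1,\dots,X_n$ are positive and form a chain in some order. Given $\varepsilon>0$, choose a compact $K\subset(0,\infty)$ with $\mu((0,\infty)\setminus K)\le\varepsilon$. A chain has at most $L=L(K,\theta)$ points in $K$. Hence
$$n!\,d_n\le\binom nL\varepsilon^{n-L}\qquad(n\ge L).$$
This gives $\gamma\le\varepsilon$, so $\gamma=0$. Comparing the coefficients of $z$ gives $\sum_k\alpha_k=\mu((0,\infty))$.

The same proof applies to $N(-z)$, with the order $|x|<\theta|y|$ on $(-\infty,0]$. In the last step, take $K$ to be a compact subset of $(-\infty,0)$ together with the point $0$, which occurs at most once in a chain.

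**The asymptotics.** Suppose $\mu((0,\infty))>0$. Then $N(z_1)>0$, so $z_1=1/\alpha_1$ is a pole of $A$ of order $d$. It is the only pole of smallest modulus. Extracting coefficients gives $p_n\sim c\,n^{d-1}\alpha_1^n$ with $c>0$, and gives the stated value of $c$ when $d=1$.

**Simplicity when there is no gap.** For a Borel set $B\subset(0,\infty)$, let $D_B$ be the denominator for $\mu|_B$. Thus $D=D_{(0,\infty)}$. The corresponding numerator is $1$, so Theorem 1 and scaling give
$$\frac1{D_B(z)}=1+\sum_{n\ge1}z^n\,\mathbb P(X_1,\dots,X_n\in B,\ X_{i+1}>\theta X_i\text{ for }i<n).$$
These coefficients are dominated by those of $1/D$. Hence $D_B>0$ on $[0,z_1)$, and $D_B(z_1)\ge0$.

Marking one element $y$ of a chain gives
$$-D'(z_1)=\int_{(0,\infty)}D_{(0,\theta y]}(z_1)\,D_{[y/\theta,\infty)}(z_1)\,\mu(dy).\tag{11}$$
It suffices to show that each factor is positive for $\mu$-almost every $y>0$.

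On $[0,\infty)$, the function $u(x)=u_{z_1}(x)=D_{(0,x]}(z_1)$ is nonnegative and right-continuous, with $u(0)=1$. If it has no zero, the first factor is positive. Otherwise let $x>0$ be its smallest zero. Then $\mu((0,x])>0$, and
$$0=u(x)-u(+\infty)=z_1\int_{(x,\infty)}u(\theta y)\,\mu(dy)$$
forces $\mu((x,x/\theta))=0$. Since $x$ is not a gap, $\mu([x/\theta,\infty))=0$. So $u(\theta y)>0$ for almost every $y>0$.

The map $y\mapsto1/y$ reverses the order $\prec$. It preserves $D$ and the absence of gaps, and it exchanges the two factors in (11). So the second factor is also positive almost everywhere. Hence $D'(z_1)<0$ and $d=1$. ∎

## 7. Proof of Corollary 5

Let $\mu$ be symmetric and atomless. By time reversal, it suffices to consider $|\theta|\le1$. The cases $\theta=0$ and $\theta=1$ give $p_n=2^{-n}$ and $p_n=1/(n+1)!$. For the remaining cases put
$$\mathcal E(z)=1+\sum_{n\ge1}z^n\,\mathbb P(|X_{i+1}|<q|X_i|\text{ for }i<n),\qquad\tau(z)=\frac{\mathcal E(\mathrm iz)-\mathcal E(-\mathrm iz)}{\mathrm i\,(\mathcal E(\mathrm iz)+\mathcal E(-\mathrm iz))}.$$
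The signs of the $X_i$ are fair and independent of their moduli. So (5) and Theorem 1 give
$$A(z)=\frac{\mathcal E(z/2)}{\mathcal E(-z/2)}\quad(\theta=q),\qquad A(z)=\frac{1+\tau(z/2)}{1-\tau(z/2)}\quad(\theta=-q).$$
For $\theta=-1$ we have $\mathcal E(z)=e^z$, so $\tau=\tan$ and $A(z)=\sec z+\tan z$.

Now let $q<1$. Theorem 4, applied to the law of $|X_1|$, gives $\mathcal E(z)=\prod_k(1+\alpha_kz)$ with $\alpha_k\ge0$ and $\sum_k\alpha_k=1$. Write $\preceq$ for coefficientwise inequality of power series.

**The case $\theta=q$.** Here
$$\log A(z)=2\sum_{j\text{ odd}}\frac{(z/2)^j}{j}\sum_k\alpha_k^j.$$
The inner sum equals $1$ for $j=1$ and lies in $[0,1]$ for $j>1$. Hence
$$e^z\preceq A(z)\preceq\frac{1+z/2}{1-z/2}.$$

**The case $\theta=-q$.** Here $\tau(z)=\tan\big(\sum_k\arctan(\alpha_kz)\big)$. Consider the operation $F\oplus G=(F+G)/(1-FG)$ on series with nonnegative coefficients and no constant term. It is monotone for $\preceq$, and $F+G\preceq F\oplus G$. Also $\alpha z\preceq\tan(\alpha z)$ for $\alpha\ge0$. By the addition formula for the tangent and induction on $M$,
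$$z\sum_{k\le M}\alpha_k\ \preceq\ \tan\Big(\sum_{k\le M}\arctan(\alpha_kz)\Big)\ \preceq\ \tan\Big(z\sum_{k\le M}\alpha_k\Big).$$
Letting $M\to\infty$ gives $z\preceq\tau(z)\preceq\tan z$. Therefore
$$\frac{1+z/2}{1-z/2}\preceq A(z)\preceq\sec z+\tan z.$$

In both cases, comparing the coefficients of $z^{n+1}$ completes the proof. ∎
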